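\documentclass[twoside]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\bu}{\bullet}
\newcommand{\ep}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\cBimon}{\mathsf{Bimon}_{\mathrm{coc}}}
\newcommand{\cHopf}{\mathsf{Hopf}_{\mathrm{coc}}}
\newcommand{\mHopf}{\mathsf{Hopf}^{\mathrm{m}}_{\mathrm{coc}}}
\allowdisplaybreaks

\begin{document}

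\title[A short proof of protomodularity]{A short proof of protomodularity for cocommutative Hopf monoids in duoidal categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ardizzoni, Bottegoni, Cigoli and Sciandra showed that cocommutative Hopf monoids with monic unit form a protomodular category, in any tensor-braided duoidal category which has a reversion and binary intersections preserved by the braided tensor product. We give a short proof of this theorem directly from the axioms. It uses neither Galois maps nor twisted tensor products. Instead, every pullback of a point is obtained as a split equalizer, so that it inherits its Hopf structure from an ambient Hopf monoid, and the Split Short Five Lemma reduces to the fact that a retract of an isomorphism is an isomorphism. As a byproduct, the assumptions on units and on preservation of intersections are superfluous when the braiding is a symmetry. In particular, every coslice category of triangular Hopf algebras is protomodular. An example shows that this fails for quasitriangular Hopf algebras.
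\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cocommutative Hopf algebras over a field form a semi-abelian category, by a theorem of Gran, Sterck and Vercruysse \cite{GSV}. Their protomodularity has a quick explanation, which carries over to suitable symmetric monoidal categories \cite{SZ}: they are the internal groups in a finitely complete category. In order to reach quasitriangular Hopf algebras, Ardizzoni, Bottegoni, Cigoli and Sciandra \cite{ABCS} passed to a $\bu$-braided duoidal category $(\Cc,\circ,I,\bu,J)$ with a reversion, a notion going back to B\"ohm and Lack \cite{BL,Bohm}. Their main result \cite[Theorem 3.13]{ABCS} says that, if $\Cc$ has binary intersections and $\bu$ preserves them, then the category $\mHopf(\Cc)$ of cocommutative Hopf monoids with monic unit is protomodular. Our purpose is to give a simpler proof of it.

The argument of \cite{ABCS}, which is the only earlier one known to us, runs as follows. The Galois and co-Galois maps of a Hopf monoid are shown to be invertible. A point $A\rightleftarrows H$ with kernel $K$ is then identified with a twisted tensor product $K\circ_\psi H$, and its pullback along $B\to H$ is built on $K\circ B$. The universal property is checked with inverse co-Galois maps, and the antipode comes from a separate theorem on twisted tensor products. None of these steps is needed below. We take as pullback the cotensor product of $A$ and $B$ over $H$, a subobject of $A\bu B$, whose universal property is evident. The equalizer defining it turns out to be split, for every $B$. Hence it is preserved by all functors, including the reversion, and the whole Hopf structure of $A\bu B$ restricts to it.

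Here is the plan of the paper. In Section~\ref{sec:duoidal}, we write down the axioms that we use and derive two cancellation rules for the antipode (Proposition~\ref{pro:cancel}).

In Section~\ref{sec:braided}, we deduce two identities for a point $(\pi,s)$ (Lemma~\ref{lem:point}). For ordinary Hopf algebras, they say that $a_1S(s\pi(a_2))$ is coinvariant and that $a=a_1S(s\pi(a_2))s\pi(a_3)$. They provide the splitting of the equalizer (Proposition~\ref{pro:pullback}). They also exhibit $A$ as a natural retract of $K\circ H$, which suffices for the Split Short Five Lemma (Lemma~\ref{lem:five}). Protomodularity follows (Theorem~\ref{thm:main}). Up to this point, only definitions are taken from \cite{ABCS}.

Monic units and preservation of intersections enter only once, to make the pullback cocommutative, and this is automatic for a symmetric braiding. In Section~\ref{sec:app}, we draw the consequences for internal groups and triangular Hopf algebras, and we show that the assumption on units cannot be omitted in general (Example~\ref{exa:counter}).

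Several ingredients are borrowed. The projection onto coinvariants is that of Larson and Sweedler \cite{LS}. In braided categories, Bespalov and Drabant obtained coinvariants and cotensor products of Hopf modules by splitting it \cite[Propositions 3.2.1 and 3.4.1]{BD}. Duoidal coinvariants were defined as an equalizer inside $A\bu I$ by B\"ohm, Chen and Zhang \cite{BCZ}. That this equalizer is split for a point, which is the case $B=I$ of our construction, is shown in the proof of \cite[Theorem 3.5]{ABCS} by means of a co-Galois map. Our preliminary results are partly in \cite{ABCS} as well, as indicated where they occur, and we reprove them in full. Finally, the ternary operation $aS(b)c$ is the herd structure of a Hopf monoid \cite{BS}, contractible pairs are due to Beck (see \cite[\S3.3]{BW}), and the sufficiency of a one-sided decomposition for protomodularity is familiar from the case of varieties \cite{BJ}.

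\section{Antipodes in duoidal categories}\label{sec:duoidal}

We begin by fixing the notation. Composition is written as juxtaposition and binds more tightly than $\circ$ and $\bu$; the symbol $\circ$ is always a tensor product. An object also denotes its identity morphism. The associativity and unit constraints of both tensor products are suppressed.

\begin{definition}[{\cite[Definition 6.1]{AM}}]
A \emph{duoidal category} $\Cc$ has two monoidal structures $(\circ,I)$ and $(\bu,J)$, a $\bu$-comonoid structure $(\Delta_I,\ep_I)$ on $I$, a $\circ$-monoid structure $(m_J,\ep_I)$ on $J$, and a natural transformation
\[\zeta_{X,Y,Z,T}:(X\bu Y)\circ(Z\bu T)\to(X\circ Z)\bu(Y\circ T)\]
which is associative for both products and satisfies
\begin{gather}
\zeta_{I,I,X,Y}(\Delta_I\circ(X\bu Y))=\id=\zeta_{X,Y,I,I}((X\bu Y)\circ\Delta_I),\label{eq:unitI}\\
(m_J\bu(X\circ Y))\zeta_{J,X,J,Y}=\id=((X\circ Y)\bu m_J)\zeta_{X,J,Y,J}.\label{eq:unitJ}
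\end{gather}
\end{definition}

Monoids $(A,m_A,u_A)$ are taken with respect to $\circ$, and comonoids $(A,\Delta_A,\ep_A)$ with respect to $\bu$. Monoids form a monoidal category under $\bu$, with
\[m_{A\bu B}=(m_A\bu m_B)\zeta_{A,B,A,B},\qquad u_{A\bu B}=(u_A\bu u_B)\Delta_I,\]
and dually comonoids form a monoidal category under $\circ$. A \emph{bimonoid} is a comonoid in the former category or, equivalently, a monoid in the latter \cite[Propositions 6.35 and 6.36]{AM}. The initial bimonoid is $I$. For a comonoid $D$ and morphisms $x_i:D\to X_i$ in $\Cc$, we denote by
\[\tup{x_1,\dots,x_n}:D\to X_1\bu\dots\bu X_n\]
the iterated comultiplication followed by $x_1\bu\dots\bu x_n$.

\subsection{Reversion}
A \emph{reversion} \cite[Definition 2.3]{ABCS} involves a functor $(-)^-:\Cc\to\Cc$ with two order-reversing lax monoidal structures
\begin{align*}
\phi^\circ_{X,Y}&:X^-\circ Y^-\to(Y\circ X)^-,& \phi^\circ_0&:I\to I^-,\\
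\phi^\bu_{X,Y}&:X^-\bu Y^-\to(Y\bu X)^-,& \phi^\bu_0&:J\to J^-,
\end{align*}
and natural transformations
\begin{align*}
\gamma_{X,Y,Z,T}&:((X\bu Y^-)\circ Z)\bu T\to X\circ(Z\bu(Y\circ T)),\\
\delta_{X,Y,Z,T}&:X\bu(Y\circ(Z^-\bu T))\to((X\circ Z)\bu Y)\circ T,\\
\widetilde\gamma_{X,Y,Z,T}&:X^-\bu((Y\bu Z)\circ T)\to Z\circ((X\circ Y)^-\bu T),\\
\widetilde\delta_{X,Y,Z,T}&:(X\circ(Y\bu Z))\bu T^-\to(X\bu(Z\circ T)^-)\circ Y.
\end{align*}
The \emph{mirror image} of a formula is obtained by reversing both tensor products and all lists of indices, and exchanging $\gamma\leftrightarrow\delta$ and $\widetilde\gamma\leftrightarrow\widetilde\delta$. The list of axioms of a reversion is stable under this operation. Setting $c:=(I\bu\phi_0^\circ)\Delta_I$, we need only the following axioms and their mirror images.\footnote{They are, in this order, the diagrams (8), (13), (12), (15), (11), (21), (17) and (18) of \cite{ABCS}, read off from the labels of the arrows.}
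\begin{gather}
\gamma_{X,Y,Z\circ U,T\circ V}\,\zeta_{(X\bu Y^-)\circ Z,T,U,V}
=(X\circ\zeta_{Z,Y\circ T,U,V})(\gamma_{X,Y,Z,T}\circ(U\bu V)),\tag{R1}\label{R1}\\
\gamma_{I,I,I,I}(c\bu I)=\id_{I\bu I},\tag{R2}\label{R2}\\
\delta_{X,Y,T,U\bu(Z\circ V)}(X\bu\gamma_{Y,Z,T^-\bu U,V})
=\gamma_{(X\circ T)\bu Y,Z,U,V}(\delta_{X,Y\bu Z^-,T,U}\bu V),\tag{R3}\label{R3}\\
\begin{aligned}
&\gamma_{X\circ Z,Y,J\circ J,U}((\delta_{X,Y^-,Z,J}\circ J)\bu U)\\
&\qquad=(X\circ Z\circ\zeta_{J,Y,J,U})\,\gamma_{X,Z\circ Y,J,U}\,(((X\bu\phi^\circ_{Y,Z})\circ J)\bu U),
\end{aligned}\tag{R4}\label{R4}\\
(\delta_{X,Y,T,U}\bu(Z\circ V))(X\bu\zeta_{Y,Z,T^-\bu U,V})
=\zeta_{(X\circ T)\bu Y,Z,U,V}\,\delta_{X,Y\bu Z,T,U\bu V},\tag{R5}\label{R5}\\
\begin{aligned}
&((\zeta_{X,Y,U,T}\bu Z)\circ V)\,\delta_{X\bu Y,Z,U\bu T,V}\,(X\bu Y\bu(Z\circ(\phi^\bu_{T,U}\bu V)))\\
&\qquad=\delta_{X,(Y\circ T)\bu Z,U,V}(X\bu\delta_{Y,Z,T,U^-\bu V}),
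\end{aligned}\tag{R6}\label{R6}\\
\widetilde\gamma_{X,Y\circ Z,I,J}(X^-\bu\delta_{Y,I,Z,J})
=\widetilde\delta_{J,I,X\circ Y,Z}(\gamma_{J,X,I,Y}\bu Z^-),\tag{R7}\label{R7}\\
\widetilde\gamma_{X,I,I,J}(X^-\bu(\Delta_I\circ J))=\id_{X^-}.\tag{R8}\label{R8}
\end{gather}

From now on $\Cc$ has a reversion. Consider the natural transformations
\begin{align*}
\delta'_{X,Y,V}&:=\delta_{X,I,Y,V}:X\bu Y^-\bu V\to((X\circ Y)\bu I)\circ V,\\
t_{X,Y,V}&:=(((X\circ Y)\bu\ep_I)\circ V)\delta'_{X,Y,V}:X\bu Y^-\bu V\to X\circ Y\circ V,\\
\tau_{W,V}&:=\gamma_{W,I,J,V}(((W\bu\phi^\circ_0)\circ J)\bu V):((W\bu I)\circ J)\bu V\to W\circ V.
\end{align*}
The first three identities below are variants of those in \cite[Lemmas 2.23 and 2.24]{ABCS}.

\begin{lemma}\label{lem:rev}
For all objects $X,Y,U,V$, we have
\begin{gather}
\tau_{I,V}((\Delta_I\circ J)\bu V)=\id_V,\label{eq:tau1}\\
\delta'_{X,Y,V}=\tau_{(X\circ Y)\bu I,V}\big((((X\circ Y)\bu\Delta_I)\circ J)\delta'_{X,Y,J}\bu V\big),\label{eq:tau2}\\
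t_{X,Y,V}=(X\circ(\ep_I\bu(Y\circ V)))\gamma_{X,Y,I,V},\label{eq:t1}\\
t_{X,Y,U}\bu V=\zeta_{X\circ Y,I,U,V}\,\delta'_{X,Y,U\bu V}.\label{eq:t2}
\end{gather}
\end{lemma}

\begin{proof}
Take $X=Y=Z=T=I$ in \eqref{R1} and precompose with $(c\bu I)\Delta_I\circ(U\bu V)$. By naturality of $\zeta$, \eqref{R2} and \eqref{eq:unitI}, the result is
\begin{equation}\label{eq:c}
\gamma_{I,I,U,V}((c\circ U)\bu V)=\id_{U\bu V}.
\end{equation}
For $U=J$ this is \eqref{eq:tau1}. Using \eqref{eq:c} for $U=Y^-$, and then \eqref{R3}, we get
\begin{align*}
\delta'_{X,Y,V}&=\delta_{X,I,Y,V}(X\bu\gamma_{I,I,Y^-,V})(X\bu(c\circ Y^-)\bu V)\\
&=\gamma_{(X\circ Y)\bu I,I,J,V}\big(\delta_{X,I\bu I^-,Y,J}(X\bu(c\circ Y^-))\bu V\big),
\end{align*}
which is \eqref{eq:tau2} by naturality of $\delta$ in its second index.

Next, take $(I,Y,V)$ for $(Y,Z,U)$ in \eqref{R4}. Precompose with $((X\bu(\phi_0^\circ\circ Y^-))\circ\ep_I)\bu V$ and postcompose with $X\circ Y\circ(m_J\bu V)$. On the left, use naturality and $m_J(J\circ\ep_I)=\id$. On the right, use \eqref{eq:unitJ} and $\phi^\circ_{I,Y}(\phi^\circ_0\circ Y^-)=\id$. This gives
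\[\tau_{X\circ Y,V}(\delta'_{X,Y,J}\bu V)=\gamma_{X,Y,J,V}(((X\bu Y^-)\circ\ep_I)\bu V).\]
The left side is $t_{X,Y,V}$, by \eqref{eq:tau2} and naturality of $\tau$. Thus \eqref{eq:t1} follows by naturality of $\gamma$.

Finally, take $(I,I,Y)$ for $(Y,Z,T)$ in \eqref{R5}. Precomposing with $X\bu(\Delta_I\circ(Y^-\bu U\bu V))$, we get by \eqref{eq:unitI}
\[\delta'_{X,Y,U}\bu V=\zeta_{(X\circ Y)\bu I,I,U,V}(((X\circ Y)\bu\Delta_I)\circ(U\bu V))\delta'_{X,Y,U\bu V}.\]
Postcomposition with $(((X\circ Y)\bu\ep_I)\circ U)\bu V$ yields \eqref{eq:t2}.
\end{proof}

\subsection{The antipode}
Let $A$ be a bimonoid with a morphism $\Sigma_A:A\to A^-$ in $\Cc$. The morphisms
\begin{align*}
d_A^V&:=((m_A\bu I)\circ V)\,\delta_{A,I,A,V}\,(A\bu\Sigma_A\bu V):A\bu A\bu V\to(A\bu I)\circ V,\\
\bar d_A^V&:=(V\circ(I\bu m_A))\,\gamma_{V,A,I,A}\,(V\bu\Sigma_A\bu A):V\bu A\bu A\to V\circ(I\bu A)
\end{align*}
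are natural in $V$ and are mirror images of each other. For an ordinary Hopf algebra, $d_A^V$ is the map $a\ot b\ot v\mapsto aS(b)\ot v$.

\begin{definition}[{\cite[Definition 2.9]{ABCS}}]
The morphism $\Sigma_A$ is an \emph{antipode}, and $A$ is a \emph{Hopf monoid}, if
\begin{equation}\label{eq:antipode}
d_A^J\Delta_A=u_{A\bu I}\circ\ep_A,\qquad \bar d_A^J\Delta_A=\ep_A\circ u_{I\bu A}.
\end{equation}
Morphisms of Hopf monoids are morphisms of bimonoids.
\end{definition}

The usual convolution argument applies, as in \cite[Proposition 6.2]{BL} and \cite[Corollary 2.12]{ABCS}.

\begin{lemma}\label{lem:natural}
A morphism of Hopf monoids $g:A\to B$ satisfies $g^-\Sigma_A=\Sigma_Bg$. Hence antipodes are unique and
\begin{equation}\label{eq:natural}
((g\bu I)\circ V)d_A^V=d_B^V(g\bu g\bu V).
\end{equation}
\end{lemma}

\begin{proof}
Set $\ell:=(m_B)^-\widetilde\gamma_{B,B,I,J}$ and $\bar\ell:=(m_B)^-\widetilde\delta_{J,I,B,B}$. Naturality and the monoid axioms turn \eqref{R8}, its mirror image and \eqref{R7} into
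\begin{gather*}
\ell(B^-\bu(u_{B\bu I}\circ J))=\id_{B^-}=\bar\ell((J\circ u_{I\bu B})\bu B^-),\\
\ell\big(B^-\bu((m_B\bu I)\circ J)\delta_{B,I,B,J}\big)=\bar\ell\big((J\circ(I\bu m_B))\gamma_{J,B,I,B}\bu B^-\big).
\end{gather*}
Precompose the second line with $\tup{g^-\Sigma_A,g,\Sigma_Bg}$. As $g$ is a morphism of comonoids and of monoids, we obtain
\[\ell\tup{g^-\Sigma_A,\,d_B^J\Delta_Bg}=\bar\ell\tup{(J\circ(I\bu g))\bar d_A^J\Delta_A,\,\Sigma_Bg}.\]
By \eqref{eq:antipode} and the first line, this reads $g^-\Sigma_A=\Sigma_Bg$. Now \eqref{eq:natural} follows by naturality of $\delta$.
\end{proof}

We can now state the two cancellation rules.

\begin{proposition}\label{pro:cancel}
Let $A$ be a Hopf monoid and set $p_A:=m_A((A\bu\ep_I)\circ A)d_A^A:A\bu A\bu A\to A$. Then, for every object $V$,
\begin{align}
d_A^V(\Delta_A\bu V)&=u_{A\bu I}\circ(\ep_A\bu V),\label{eq:left}\\
p_A(A\bu\Delta_A)&=A\bu\ep_A.\label{eq:right}
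\end{align}
\end{proposition}

\begin{proof}
By \eqref{eq:tau2} and naturality of $\tau$, we have $d_A^V=\tau_{A\bu I,V}(((A\bu\Delta_I)\circ J)d_A^J\bu V)$. Since $(A\bu\Delta_I)u_{A\bu I}=(u_{A\bu I}\bu I)\Delta_I$, the first equation in \eqref{eq:antipode} gives
\begin{align*}
d_A^V(\Delta_A\bu V)&=\tau_{A\bu I,V}\big(((u_{A\bu I}\bu I)\Delta_I\circ J)\bu V\big)(\ep_A\bu V)\\
&=(u_{A\bu I}\circ V)\,\tau_{I,V}((\Delta_I\circ J)\bu V)\,(\ep_A\bu V).
\end{align*}
In view of \eqref{eq:tau1}, this is \eqref{eq:left}. By \eqref{eq:t1} and associativity,
\[p_A=m_A(m_A\circ A)t_{A,A,A}(A\bu\Sigma_A\bu A)=m_A(A\circ(\ep_I\bu A))\bar d_A^A.\]
The mirror image of \eqref{eq:left} gives $\bar d_A^A(A\bu\Delta_A)=(A\bu\ep_A)\circ u_{I\bu A}$. Therefore $p_A(A\bu\Delta_A)=m_A((A\bu\ep_A)\circ u_A)=A\bu\ep_A$.
\end{proof}

\section{The tensor-braided case}\label{sec:braided}

In this section $\Cc$ is a duoidal category with a reversion which is moreover \emph{$\bu$-braided} \cite[Definition 6.5]{AM}. This means that $(\Cc,\bu,J)$ has a braiding $\sigma$ with
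\[\sigma_{X\circ Z,Y\circ T}\,\zeta_{X,Y,Z,T}=\zeta_{Y,X,T,Z}(\sigma_{X,Y}\circ\sigma_{Z,T}),\qquad\sigma_{I,I}\Delta_I=\Delta_I.\]
These conditions are stable under mirror images. They imply that $I$ is cocommutative, as is the $\circ$-product of two cocommutative comonoids. We write $\cBimon(\Cc)\supseteq\cHopf(\Cc)\supseteq\mHopf(\Cc)$ for the category of cocommutative bimonoids and its full subcategories of Hopf monoids and of Hopf monoids whose unit is a monomorphism in $\Cc$.

The monoids in $\Cc$ now form a braided monoidal category \cite[Proposition 6.37]{AM}, whose comonoids are the bimonoids. So two standard facts on comonoids in a braided category are available. First, bimonoids form a monoidal category under $\bu$, with $\Delta_{A\bu B}=(A\bu\sigma_{A,B}\bu B)(\Delta_A\bu\Delta_B)$. Second, if $D$ is a cocommutative bimonoid, the bimonoid morphisms $D\to A\bu B$ are exactly the morphisms $\tup{x,y}$ with $x:D\to A$ and $y:D\to B$ bimonoid morphisms. One recovers $x$ and $y$ by composing with $A\bu\ep_B$ and $\ep_A\bu B$. Note that $A\bu B$ need not be cocommutative when $A$ and $B$ are.

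For Hopf monoids $A$ and $B$, put $\Sigma_{A\bu B}:=\phi^\bu_{B,A}(\Sigma_B\bu\Sigma_A)\sigma_{A,B}$. Then $d^V_{A\bu B}=E^V_{A,B}(A\bu B\bu\sigma_{A,B}\bu V)$, where
\[E^V_{A,B}:=((m_{A\bu B}\bu I)\circ V)\,\delta'_{A\bu B,A\bu B,V}\,(A\bu B\bu\phi^\bu_{B,A}(\Sigma_B\bu\Sigma_A)\bu V).\]
The following identity will serve twice. Its first use is to recover \cite[Proposition 3.2]{ABCS}.

\begin{proposition}\label{pro:product}
For Hopf monoids $A,B$ and every object $V$, we have
\begin{equation}\label{eq:nested}
E^V_{A,B}(A\bu\Delta_B\bu A\bu V)=((A\bu u_{B\bu I})\circ V)\,d_A^V\,(A\bu\ep_B\bu A\bu V).
\end{equation}
Moreover, $A\bu B$ is a Hopf monoid with antipode $\Sigma_{A\bu B}$.
\end{proposition}

\begin{proof}
Axiom \eqref{R6} for $(X,Y,Z,T,U)=(A,B,I,B,A)$ and naturality give
\[E^V_{A,B}=((m_A\bu B\bu I)\circ V)\,\delta_{A,B\bu I,A,V}\,(A\bu d_B^{A^-\bu V})(A\bu B\bu B\bu\Sigma_A\bu V).\]
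To get \eqref{eq:nested}, apply \eqref{eq:left} to $d_B^{A^-\bu V}$ and move $u_{B\bu I}$ past $\delta$ by naturality in the second index. The hexagon axiom and naturality of $\sigma$ give
\[(A\bu B\bu\sigma_{A,B})\Delta_{A\bu B}=(A\bu\Delta_B\bu A)(A\bu\sigma_{A,B})(\Delta_A\bu B).\]
Hence \eqref{eq:nested} for $V=J$ yields
\[d^J_{A\bu B}\Delta_{A\bu B}=((A\bu u_{B\bu I})\circ J)\,d_A^J\Delta_A\,(A\bu\ep_B)=u_{A\bu B\bu I}\circ\ep_{A\bu B}.\]
The second equation in \eqref{eq:antipode} is the mirror image of this one, with $A$ and $B$ exchanged.
\end{proof}

\subsection{Two identities for points}
A \emph{point} over $H$ is a pair of morphisms $\pi:A\to H$ and $s:H\to A$ with $\pi s=\id$. A morphism of points over $H$ is a morphism $g:A\to A'$ with $\pi'g=\pi$ and $gs=s'$. Fix a point in $\cHopf(\Cc)$ and define
\begin{align*}
\rho&:=\tup{A,\pi}:A\to A\bu H,\\
e^V&:=d_A^V(\tup{A,s\pi}\bu V):A\bu V\to(A\bu I)\circ V,\\
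\xi&:=m_A((A\bu\ep_I)\circ s)e^H:A\bu H\to A.
\end{align*}
Here $\rho$ is a morphism of Hopf monoids, and $e^V$ is natural in $V$.

\begin{lemma}\label{lem:point}
We have $\xi\rho=\id_A$ and, for every object $V$,
\begin{equation}\label{eq:coinv}
((\rho\bu I)\circ V)e^V=((A\bu u_{H\bu I})\circ V)e^V.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:right}, $\xi\rho=p_A\tup{A,s\pi,s\pi}=p_A(A\bu\Delta_A)\tup{A,s\pi}=\id_A$. Cocommutativity gives $\sigma_{A,H}\rho s\pi=\tup{\pi,s\pi}$. Thus, by \eqref{eq:natural},
\[((\rho\bu I)\circ V)e^V=d^V_{A\bu H}(\tup{\rho,\rho s\pi}\bu V)=E^V_{A,H}(\tup{A,\pi,\pi,s\pi}\bu V).\]
Since $\tup{A,\pi,\pi,s\pi}=(A\bu\Delta_H\bu A)\tup{A,\pi,s\pi}$, we conclude by \eqref{eq:nested}.
\end{proof}

\subsection{Pullbacks as split equalizers}
For the rest of the section, we assume that $\Cc$ has binary intersections, i.e.\ pullbacks of pairs of monomorphisms, or that its idempotents split. Given $f:B\to H$ in $\cBimon(\Cc)$, set $M:=A\bu B$ and $N:=A\bu H\bu B$, and consider the bimonoid morphisms
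\[\alpha:=\rho\bu B:M\to N,\quad\beta:=A\bu\tup{f,B}:M\to N,\quad j:=\tup{sf,B}:B\to M.\]
The morphism $w:=A\bu\ep_H\bu B$ is a common retraction of $\alpha$ and $\beta$. We show that $r:=\xi\bu B:N\to M$ makes $(\alpha,\beta)$ a contractible pair in $\Cc$.

\begin{lemma}\label{lem:contractible}
We have $r\alpha=\id_M$, $\ r\beta=m_M((A\bu u_B)\circ j)e^B$ and $\alpha r\beta=\beta r\beta$.
\end{lemma}

\begin{proof}
The first identity follows from $\xi\rho=\id$. By \eqref{eq:t2} and naturality of $\zeta$, we have $((A\bu\ep_I)\circ B)e^B\bu B=\zeta_{A,I,B,B}\,e^{B\bu B}$. As $e^V$ is natural in $V$, we get
\begin{align*}
r\beta&=(m_A(A\circ sf)\bu B)\big(((A\bu\ep_I)\circ B)e^B\bu B\big)(A\bu\Delta_B)\\
&=(m_A(A\circ sf)\bu B)\,\zeta_{A,I,B,B}\,((A\bu I)\circ\Delta_B)e^B\\
&=m_M((A\bu u_B)\circ j)e^B.
\end{align*}
Since $\alpha$ and $\beta$ are morphisms of monoids, it follows that
\begin{align*}
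\alpha r\beta&=m_N((A\bu H\bu u_B)\circ\alpha j)\,((\rho\bu I)\circ B)e^B,\\
\beta r\beta&=m_N((A\bu H\bu u_B)\circ\beta j)\,((A\bu u_{H\bu I})\circ B)e^B.
\end{align*}
These agree by \eqref{eq:coinv}, because $\alpha j=\tup{sf,f,B}=\beta j$.
\end{proof}

\begin{proposition}\label{pro:pullback}
The pair $(\alpha,\beta)$ has an equalizer $\lambda:P\to M$ in $\Cc$, which is a split monomorphism and is preserved by every functor. Moreover:
\begin{itemize}
\item[1)] $P$ is a bimonoid in such a way that $\lambda$ is a bimonoid morphism, and it is a Hopf monoid if $B$ is;
\item[2)] if $P$ is cocommutative, then it is the pullback of $\pi$ and $f$ in $\cBimon(\Cc)$, with projections $q_A:=(A\bu\ep_B)\lambda$ and $q_B:=(\ep_A\bu B)\lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
We first find $\lambda:P\to M$ and $\theta:M\to P$ with
\[\alpha\lambda=\beta\lambda,\qquad\lambda\theta=r\beta,\qquad\theta\lambda=\id_P.\]
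By Lemma~\ref{lem:contractible}, $r\beta$ is idempotent and any splitting of it will do. If instead $\Cc$ has binary intersections, form the intersection of the split monomorphisms $\alpha$ and $\beta$. Composing with $w$ shows that its two legs coincide, so they give an equalizer $\lambda$. Then $r\beta=\lambda\theta$ for some $\theta$, and $\lambda\theta\lambda=r\alpha\lambda=\lambda$ forces $\theta\lambda=\id$.

For any functor $F$, the equality $F(\alpha)z=F(\beta)z$ implies $z=F(r\alpha)z=F(r\beta)z=F(\lambda)F(\theta)z$. So the split monomorphism $F(\lambda)$ is the equalizer of $F(\alpha)$ and $F(\beta)$.

1) The morphisms $m_M(\lambda\circ\lambda)$ and $u_M$ equalize $\alpha$ and $\beta$, so they factor through $\lambda$. Next,
\[(\alpha\bu M)\Delta_M\lambda=(N\bu w)\Delta_N\alpha\lambda=(N\bu w)\Delta_N\beta\lambda=(\beta\bu M)\Delta_M\lambda.\]
Thus $\Delta_M\lambda$ is fixed by $\lambda\theta\bu M$, and likewise by $M\bu\lambda\theta$, so it factors through $\lambda\bu\lambda$. These factorizations define $m_P$, $u_P$ and $\Delta_P$, and we set $\ep_P:=\ep_M\lambda$. The bimonoid axioms are inherited from $M$, as all $\bu$-powers of $\lambda$ are split monomorphisms.

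If $B$ is a Hopf monoid, then so are $M$ and $N$. By Lemma~\ref{lem:natural},
\[\alpha^-\Sigma_M\lambda=\Sigma_N\alpha\lambda=\Sigma_N\beta\lambda=\beta^-\Sigma_M\lambda,\]
whence $\Sigma_M\lambda=\lambda^-\Sigma_P$ for some $\Sigma_P:P\to P^-$. Postcompose the equations \eqref{eq:antipode} for $P$ with the split monomorphisms $(\lambda\bu I)\circ J$ and $J\circ(I\bu\lambda)$. By naturality, they become the equations \eqref{eq:antipode} for $M$ precomposed with $\lambda$. Hence they hold.

2) Applying $\ep_A\bu H\bu\ep_B$ to $\alpha\lambda=\beta\lambda$ gives $\pi q_A=fq_B$. Let $x:D\to A$ and $y:D\to B$ in $\cBimon(\Cc)$ satisfy $\pi x=fy$. Then
\[\alpha\tup{x,y}=\tup{x,\pi x,y}=\tup{x,fy,y}=\beta\tup{x,y}.\]
So $\tup{x,y}=\lambda z$ for a unique $z$, which is a bimonoid morphism since $\lambda$ and $\lambda\bu\lambda$ are monic. For a bimonoid morphism $z$, the condition $\lambda z=\tup{x,y}$ is equivalent to $q_Az=x$ and $q_Bz=y$.
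\end{proof}

In the case $f=u_H:I\to H$, we write $\kappa:K\to A\bu I$ for $\lambda$ and $k:K\to A$ for $q_A$. Thus $\kappa$ is the equalizer of $\rho\bu I$ and $A\bu u_{H\bu I}$. Composing these with $A\bu H\bu\ep_I$, we find
\begin{equation}\label{eq:k}
\rho k=(A\bu u_H)\kappa.
\end{equation}
Since $(-)\circ V$ preserves this equalizer, \eqref{eq:coinv} provides $h^V:A\bu V\to K\circ V$ with
\begin{equation}\label{eq:h}
e^V=(\kappa\circ V)h^V.
\end{equation}

\begin{lemma}\label{lem:coc}
The bimonoid $P$ is cocommutative, for every $f$, in each of the following cases:
\begin{itemize}
\item[$i)$] $u_H$ is a monomorphism and $\bu$ preserves monomorphisms in each variable;
\item[$ii)$] $\sigma$ is a symmetry.
\end{itemize}
\end{lemma}

\begin{proof}
As $\lambda\bu\lambda$ is monic, it suffices to prove that $\sigma_{M,M}\Delta_M\lambda=\Delta_M\lambda$. In case $ii)$, $M$ itself is cocommutative. In case $i)$, $k$ is monic by \eqref{eq:k}, hence so is $k\bu k$. Therefore $K$ inherits cocommutativity from $A$, and $K\circ B$ is cocommutative too. So the comonoid morphism
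\[\mu:=m_M((A\bu u_B)\kappa\circ j):K\circ B\to M\]
satisfies $\sigma_{M,M}\Delta_M\mu=\Delta_M\mu$. It remains to note that $\lambda=r\beta\lambda=\mu h^B\lambda$, by Lemma~\ref{lem:contractible} and \eqref{eq:h}.
\end{proof}

In both cases, $K$ is the \emph{kernel} of $\pi$, i.e.\ its pullback along $u_H$ in $\cBimon(\Cc)$.

\subsection{Protomodularity}
A category is \emph{protomodular} \cite{Bourn} if points can be pulled back along every morphism $f:B\to H$ and each resulting functor $f^*$, from points over $H$ to points over $B$, reflects isomorphisms.

\begin{lemma}[Split Short Five]\label{lem:five}
In either case of Lemma~\ref{lem:coc}, let $g:A\to A'$ be a morphism of points over $H$ in $\cHopf(\Cc)$. If the induced morphism of kernels $g_0:K\to K'$ is invertible, then so is $g$.
\end{lemma}

\begin{proof}
Set $\varphi:=m_A(k\circ s):K\circ H\to A$ and $\nu:=h^H\rho:A\to K\circ H$, and use primes for the second point. By \eqref{eq:h} and Lemma~\ref{lem:point}, $\varphi\nu=\xi\rho=\id$, and likewise $\varphi'\nu'=\id$. From $\kappa'g_0=(g\bu I)\kappa$ we get $g\varphi=\varphi'(g_0\circ H)$ and, by \eqref{eq:natural},
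\[(\kappa'\circ H)\nu'g=(e')^H(g\bu H)\rho=((g\bu I)\circ H)e^H\rho=(\kappa'\circ H)(g_0\circ H)\nu.\]
As $\kappa'\circ H$ is a split monomorphism, $\nu'g=(g_0\circ H)\nu$. Thus $g$ is a retract of the isomorphism $g_0\circ H$, and $\varphi(g_0^{-1}\circ H)\nu'$ is its inverse.
\end{proof}

We have reached our goal. Part 1) below is \cite[Theorem 3.13]{ABCS}.

\begin{theorem}\label{thm:main}
Let $(\Cc,\circ,I,\bu,J)$ be a $\bu$-braided duoidal category with a reversion.
\begin{itemize}
\item[1)] If $\Cc$ has binary intersections and $\bu$ preserves them in each variable, then $\mHopf(\Cc)$ is protomodular.
\item[2)] If $\sigma$ is a symmetry and $\Cc$ has binary intersections or split idempotents, then $\cHopf(\Cc)$ is protomodular.
\end{itemize}
\end{theorem}

\begin{proof}
In 1), $\bu$ preserves monomorphisms, as it preserves the intersection of a monomorphism with itself. So Lemma~\ref{lem:coc} applies to every point of the category under consideration, in both 1) and 2).

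Given such a point over $H$ and a morphism $f:B\to H$ in that category, Proposition~\ref{pro:pullback} shows that $P$ is a cocommutative Hopf monoid and a pullback in $\cBimon(\Cc)$. In 1), its unit is monic because $q_Bu_P=u_B$ is. Hence the required pullbacks exist.

Let $g$ be a morphism of points over $H$ with $f^*(g)$ invertible. Since $u_H=fu_B$, pasting of pullbacks in $\cBimon(\Cc)$ identifies $g_0=u_H^*(g)$ with $u_B^*f^*(g)$. Thus $g_0$ is invertible, and so is $g$ by Lemma~\ref{lem:five}.
\end{proof}

\begin{remark}
We did not need $\varphi:K\circ H\to A$ to be invertible, as it is by \cite[Theorem 3.5]{ABCS}. For points in $\cHopf(\Cc)$, this can now be recovered quickly. The mirror image of \eqref{R1} and associativity give
\[d_A^H(m_A\bu A\bu H)\zeta_{A,I,A,A\bu H}=(m_{A\bu I}\circ H)((A\bu I)\circ d_A^H).\]
The monoid morphism $\omega:=\tup{A,s\pi,\pi}$ satisfies $d_A^H\omega=(\kappa\circ H)\nu$. Moreover, $\omega k=(A\bu u_{A\bu H})\kappa$ by \eqref{eq:k}, and $d_A^H\omega s=u_{A\bu I}\circ H$ by \eqref{eq:left}. Therefore
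\begin{align*}
(\kappa\circ H)\nu\varphi&=d_A^H(m_A\bu A\bu H)\zeta_{A,I,A,A\bu H}(\kappa\circ\omega s)\\
&=(m_{A\bu I}\circ H)(\kappa\circ u_{A\bu I}\circ H)=\kappa\circ H,
\end{align*}
and so $\nu=\varphi^{-1}$.
\end{remark}

\section{Applications and a counterexample}\label{sec:app}

\subsection{Internal groups}
A monoidal category $(\Cc,\circ,I)$ with finite products is a $\times$-braided duoidal category $(\Cc,\circ,I,\times,\mathsf 1)$ \cite[Example 6.19 and Remark 6.21]{AM}. When it has a reversion, its Hopf monoids are called \emph{internal groups} in \cite[Definition 4.6]{ABCS}. For finitely complete $\Cc$, those with monic unit form a protomodular category \cite[Corollary 4.9]{ABCS}. Here the braiding is a symmetry and all comonoids are cocommutative, so Theorem~\ref{thm:main} gives more.

\begin{corollary}
Let $(\Cc,\circ,I)$ be a monoidal category with finite products and split idempotents, endowed with a reversion on $(\Cc,\circ,I,\times,\mathsf 1)$. Then the category of all its internal groups is protomodular.
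\end{corollary}

\subsection{Triangular and quasitriangular Hopf algebras}
Let $\mathsf{QTrHopf}$ be the category of quasitriangular Hopf algebras over a field $\Bbbk$, with the Hopf algebra maps that preserve $\Rr$-matrices, and let $\mathsf{TrHopf}$ be its full subcategory of triangular ones. For $(L,\Ss)$ in $\mathsf{QTrHopf}$, the $L$-bimodules form a $\bu$-braided duoidal category with a reversion, where $\circ=\ot_L$, $\bu=\ot_\Bbbk$ and $\sigma(x\ot y)=\Ss^{-1}(y\ot x)\Ss$. Its category of cocommutative Hopf monoids is isomorphic to the coslice category $(L,\Ss)/\mathsf{QTrHopf}$, the unit of an object being its structure map from $L$ \cite[Proposition 4.14 and Corollary 4.16]{ABCS}. Thus part 1) of Theorem~\ref{thm:main} applies to the objects with injective structure map. In the triangular case no such restriction is needed.

\begin{corollary}
For every triangular Hopf algebra $(L,\Ss)$, the category $(L,\Ss)/\mathsf{TrHopf}$ is protomodular.
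\end{corollary}

\begin{proof}
Since $\Ss^{-1}=\Ss^{\mathrm{op}}$, the braiding is a symmetry and every object of $(L,\Ss)/\mathsf{QTrHopf}$ is triangular. Apply part 2) of Theorem~\ref{thm:main}.
\end{proof}

We end by showing that the restriction to monic units cannot be dropped from part 1).

\begin{example}\label{exa:counter}
Let $\mathrm{char}(\Bbbk)=0$. Let $L$ be the group algebra of $C_2\times C_2$, with generators $g,z$ and quasitriangular structure
\[\Ss=\tfrac12(1+g)\ot1+\tfrac12(1-g)\ot z.\]
Let $A$ be the cocommutative Hopf algebra generated by a primitive element $x$ and a group-like element $g$, with $g^2=1$ and $gx=-xg$. Let $s:H\to A$ be the inclusion of the span of $1$ and $g$, and let $\pi$ be its retraction with $\pi(x)=0$. With $\Rr$-matrix $1\ot1$ and structure maps $u_H$ and $u_A$ given by $g\mapsto g$, $z\mapsto1$, this is a point in $(L,\Ss)/\mathsf{QTrHopf}$. We claim that its pullback along $u_H$ is $L$.

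Let $a:D\to A$ and $b:D\to L$ be morphisms in this category with $\pi a=u_Hb$. We must prove that $a=u_Ab$. The $\Rr$-matrix $\Rr$ of $D$ satisfies $(b\ot a)(\Rr)=1\ot1$ and $(a\ot b)(\Rr)=(u_A\ot L)(\Ss)$. Applying $b\ot a$ to $\Delta^{\mathrm{op}}(d)\Rr=\Rr\Delta(d)$ gives
\[a(d_2)\ot b(d_1)=a(d_1)\ot b(d_2).\]
Applying $a\ot b$ then shows that this element commutes with $(u_A\ot L)(\Ss)$. Let $\chi$ be a character of $L$ with $\chi(z)=-1$. As $(u_A\ot\chi)(\Ss)=g$, the element $a(d_1)\chi(b(d_2))$ commutes with $g$. The map $d\mapsto d_1\chi(b(d_2))$ is bijective, so the subcoalgebra $a(D)$ commutes with $g$, i.e.\ it involves only even powers of $x$.

Now take $y=\sum_nx^nc_n$ in $a(D)$, with $c_n\in H$. For $n\geq1$, the component of $\Delta(y)$ of bidegree $(n-1,1)$ in $x$ is $n(x^{n-1}\ot x)\Delta(c_n)$. It must vanish, so $c_n=0$. Hence $a(D)\subseteq H$ and $a=s\pi a=u_Ab$, as claimed.

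Consequently $s$, viewed as a morphism from the trivial point over $H$ to $(\pi,s)$, is sent by $u_H^*$ to the identity of $L$, although it is not invertible. Therefore $(L,\Ss)/\mathsf{QTrHopf}$ is not protomodular.
\end{example}

\end{document}
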